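\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Leray-$\alpha$ system]{Attractors for the Leray-$\alpha$ equations and their optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional Leray-$\alpha$ model is considered with no-slip and with periodic boundary conditions. We prove that the dimension of its attractor is at most of order $(L/\ell)^{3/2}(L^2/\alpha)^{3/4}$, where $\ell$ is the Kolmogorov length. The previously known exponent of $L/\ell$ was $12/7$. On the torus the new bound is optimal in both parameters for $\ell\le\sqrt\alpha$. The optimal order is also found for fractional filters, down to and including the critical one.
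\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

According to Landau and Lifshitz, a turbulent flow in a region of size $L$ has about $(L/\ell)^3$ degrees of freedom. Here $\ell=(\nu^3/\varepsilon)^{1/4}$ is the Kolmogorov length, $\nu$ is the viscosity and $\varepsilon$ is the mean dissipation rate per unit volume. Regularized models of turbulence are meant to lower this number. For a well-posed model the gain can be measured by the dimension of the global attractor, provided that the true order of this dimension is known.

The oldest regularization is due to Leray \cite{Leray}, who smoothed the advecting velocity. With the Helmholtz filter it becomes the Leray-$\alpha$ model of Cheskidov, Holm, Olson and Titi \cite{CHOT}:
\begin{equation}\label{Leray}
\left\{
\begin{array}{l}
\partial_t v+(u,\nabla)v-\nu\Delta v+\nabla p=g,\\
\div v=0,\qquad u=(1+\alpha A)^{-1}v.
\end{array}
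\right.
\end{equation}
Here $A$ is the Stokes operator, and $\sqrt\alpha$ is the width of the filter. We deal with two settings:
\begin{enumerate}
\item $\Omega=\mathbb T^3=[0,L]^3$, and $v$, $g$ have zero mean;
\item $\Omega\subset\mathbb R^3$ is a smooth bounded domain of volume $L^3$, and $v|_{\partial\Omega}=0$.
\end{enumerate}

It was proved in \cite{CHOT} that for fixed $\alpha$ the dimension of the attractor $\mathscr A$ of \eqref{Leray} on the torus is at most of order $(L/\ell)^{12/7}$. For the related simplified Bardina model the exponent obtained in \cite{CLT} is $12/5$. These estimates were restated in terms of the Reynolds number in \cite{GH}. Fractional filters were studied in \cite{Ali,HLT}. Two-sided estimates of the same order are available for the inviscid Bardina model with Ekman damping \cite{IKZ}. For the viscous model \eqref{Leray} the optimal order has, as far as we know, remained open.

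We find it by the method that Ilyin and Zelik \cite{IZ} applied to the Navier--Stokes--Voight system. They compute the trace of the linearized operator in a scalar product adapted to the filter. The nonlinearity then enters only through the $L_2$-norm of a density $\rho$ built from a filtered orthonormal system, and $\rho$ is estimated by a collective Sobolev inequality. Two such inequalities are used in \cite{IZ}: that of Lieb \cite{Lieb}, which benefits from the filter, and that of Lieb and Thirring \cite{LT}, which benefits from the dissipation. What we add is a bilinear inequality that benefits from both, and a matching lower bound.

In Section~\ref{sec2} we show that for both types of boundary conditions
\begin{equation}\label{intro1}
\dim_F\mathscr A\le C\left(\frac L\ell\right)^{3/2}\left(\frac{L^2}\alpha\right)^{3/4}.
\end{equation}
The same bound holds for the Bardina model. More generally, for the filter $u=(1+\alpha A)^{-\theta}v$ we obtain
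\begin{equation}\label{intro2}
\dim_F\mathscr A\le C\left(\frac L\ell\right)^{\frac3{1+\theta}}
\left(\frac{L^2}\alpha\right)^{\frac{3\theta}{2+2\theta}},
\qquad \frac14\le\theta<\frac32.
\end{equation}
The value $\theta=1/4$ is the critical one for global well-posedness, see \cite{Ali}.

In Section~\ref{sec3} we prove that for the Leray model on the torus \eqref{intro1} and \eqref{intro2} are optimal, up to a constant independent of $\nu$, $\alpha$, $\ell$ and $L$. This holds in the whole range $\ell\le\sqrt\alpha$ in which the filter is active, once the right-hand sides are large.

The inequality for $\rho$ is proved in Section~\ref{sec4}.

\section{Attractor of the Leray system}\label{sec2}

Let $H$ be the usual space of solenoidal vector fields in $L_2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $\Pi$ be the orthogonal projection onto $H$, and let $V=D(A^{1/2})$. We write
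$$
F=(1+\alpha A)^{-1},\qquad B(u,v)=\Pi\bigl((u,\nabla)v\bigr),\qquad b(u,v,w)=(B(u,v),w).
$$
All the models mentioned above are contained in the family
\begin{equation}\label{family}
(1+\alpha A)^{\sigma}(\partial_tv+\nu Av)+B(F^\theta v,v)=g,\qquad g\in H,
\end{equation}
where
$$
\theta\ge0,\qquad\sigma\ge0,\qquad s:=\theta+\sigma\ge1/4.
$$
The Leray models have $\sigma=0$, with $\theta=1$ for \eqref{Leray}. The Bardina model has $\theta=0$, $\sigma=1$. The constants $c$, $C$ depend only on the exponents and on the shape of $\Omega$. They do not change under dilations of $\Omega$.

The phase space is $D(A^{\sigma/2})$ with the scalar product $(v,(1+\alpha A)^\sigma w)$; for $\sigma=1$ this is the product used in \cite{IZ}. We map it isometrically onto $H$ by setting
$$
v=F^{p_2}y,\qquad p_1=\theta+\sigma/2,\qquad p_2=\sigma/2,\qquad p_1+p_2=s.
$$
Then \eqref{family} takes the form
\begin{equation}\label{eqy}
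\partial_ty+\nu Ay+B_*(y,y)=F^{p_2}g,
\end{equation}
where
$$
(B_*(y,z),w)=b_*(y,z,w):=b(F^{p_1}y,F^{p_2}z,F^{p_2}w).
$$
The form $b_*$ is skew-symmetric in its last two arguments.

\begin{proposition}\label{Prop:wp}
Equation \eqref{eqy} generates a semigroup of smooth maps $S(t):H\to H$ with a global attractor $\mathscr A$, which is bounded in $V$. The solutions satisfy
\begin{equation}\label{energy}
\partial_t\|y\|^2+\nu\|\nabla y\|^2\le\nu^{-1}\|A^{-1/2}g\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\gamma_i\in[0,p_i]$ with $\gamma_1+\gamma_2=1/4$ and put $1/r_i=(1-2\gamma_i)/3$. Then
$$
1/r_1+1/r_2=1/2,\qquad H^{1/2+2\gamma_i}(\Omega)\subset L_{r_i}(\Omega).
$$
Since $D(A^{\tau/2})\subset H^\tau(\Omega)$ for $0\le\tau\le2$, we have
$$
\|F^{p_i}y\|_{L_{r_i}}\le C_\alpha\|A^{1/4}y\|,\qquad
\|\nabla F^{p_2}z\|_{L_{r_2}}\le C_\alpha\|A^{3/4}z\|.
$$
H\"older's inequality and interpolation give
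\begin{equation}\label{Lad}
\begin{aligned}
|b_*(y,z,w)|&\le C_\alpha\bigl(\|y\|\,\|\nabla y\|\,\|w\|\,\|\nabla w\|\bigr)^{1/2}\|\nabla z\|,\\
|b_*(y,z,w)|&\le C_\alpha\bigl(\|y\|\,\|\nabla y\|\,\|\nabla z\|\,\|Az\|\bigr)^{1/2}\|w\|.
\end{aligned}
\end{equation}
These are the Ladyzhenskaya inequalities of the two-dimensional Navier--Stokes theory. Together with skew-symmetry they are all that this theory requires of the nonlinear term \cite{CF,T}. Thus the solution exists and is unique in
$$
X=L_2(0,t;V)\cap H^1(0,t;V'),
$$
and the scalar product of \eqref{eqy} with $y$ gives \eqref{energy}. The scalar product with $Ay$ gives
$$
\partial_t\|\nabla y\|^2\le C_{\alpha,\nu}\bigl(\|y\|^2\|\nabla y\|^4+\|g\|^2\bigr).
$$
By the uniform Gronwall lemma there is an absorbing ball in $V$, and hence an attractor.

Finally, by skew-symmetry and the first line of \eqref{Lad}, $B_*$ is a bounded bilinear map from $X\times X$ to $L_2(0,t;V')$, and the linearized Cauchy problem is uniquely solvable in $X$. So $S(t)$ is smooth by the implicit function theorem.
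\end{proof}

The dissipation rate and the Kolmogorov length of the attractor are defined by
\begin{equation}\label{ell}
\varepsilon=\frac\nu{L^3}\limsup_{t\to\infty}\sup_{y(0)\in\mathscr A}
\frac1t\int_0^t\|\nabla v(\tau)\|^2d\tau,
\qquad \ell=\left(\frac{\nu^3}\varepsilon\right)^{1/4}.
\end{equation}
For $\sigma=0$ this is the full rate of energy dissipation, as in \cite{CHOT}. For $\sigma>0$ it does not exceed the full rate, since $\|\nabla v\|\le\|\nabla y\|$. Averaging \eqref{energy} in time we find that
\begin{equation}\label{G}
\left(\frac L\ell\right)^2\le\mathcal G:=\frac{L^{1/2}\|A^{-1/2}g\|}{\nu^2}.
\end{equation}

\begin{theorem}\label{Th:upper}
Let $1/4\le\mu<3/2$ and $\mu\le s$. Then, both on the torus and in a bounded domain,
\begin{equation}\label{upper}
\dim_F\mathscr A\le C\left(\frac L\ell\right)^{\frac3{1+\mu}}
\left(\frac{L^2}\alpha\right)^{\frac{3\mu}{2+2\mu}}.
\end{equation}
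\end{theorem}

\begin{proof}
The linearization of \eqref{eqy} along a solution $y(t)\in\mathscr A$ is
$$
\partial_tw=\mathcal L(t)w:=-\nu Aw-B_*(y(t),w)-B_*(w,y(t)).
$$
Let
$$
q(n)=\limsup_{t\to\infty}\sup_{y(0)\in\mathscr A}\frac1t\int_0^t
\sup_{\{w_j\}}\sum_{j=1}^n(\mathcal L(\tau)w_j,w_j)\,d\tau,
$$
where the inner supremum is over the systems $\{w_j\}_{j=1}^n\subset V$ that are orthonormal in $H$. We use the following theorem of Chepyzhov and Ilyin \cite{CI}, whose differentiability assumptions hold by Proposition~\ref{Prop:wp}. If $q(n)\le f(n)$ for all $n\in\mathbb N$, where $f$ is concave and decreasing on $[0,\infty)$, and $f(n^*)=0$, then $\dim_F\mathscr A\le n^*$.

For a system $\{w_j\}$ as above we put
$$
T=\sum_{j=1}^n\|\nabla w_j\|^2,\qquad
\rho(x)=\sum_{j=1}^nF^{p_2}w_j(x)\otimes F^{p_1}w_j(x).
$$
Since $b_*(y,w_j,w_j)=0$ and $F^{p_2}y=v$, we have
\begin{equation}\label{trace}
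\begin{aligned}
\sum_{j=1}^n(\mathcal Lw_j,w_j)&=-\nu T-\sum_{j=1}^nb(F^{p_1}w_j,v,F^{p_2}w_j)\\
&\le-\nu T+\|\nabla v\|\,\|\rho\|.
\end{aligned}
\end{equation}
Choose $\gamma_i\in[0,p_i]$ with $\gamma_1+\gamma_2=\mu$. Then $(1+\alpha\lambda)^{-p_i}\le(\alpha\lambda)^{-\gamma_i}$ for $\lambda>0$. Proposition~\ref{Prop:rho}, applied to $\Phi_i=\alpha^{\gamma_i}F^{p_i}$, gives
\begin{equation}\label{rhoalpha}
\|\rho\|\le C\alpha^{-\mu}L^{3/2}\varkappa^{3-2\mu},\qquad \varkappa:=(T/L^3)^{1/5}.
\end{equation}
Let $Z(t)=\nu^{-1}L^{-3/2}\|\nabla v(t)\|$. By Young's inequality
$$
\begin{aligned}
\sum_{j=1}^n(\mathcal Lw_j,w_j)
&\le\nu L^3\bigl(-\varkappa^5+C\alpha^{-\mu}Z\varkappa^{3-2\mu}\bigr)\\
&\le\nu L^3\Bigl(-\tfrac12\varkappa^5+C(\alpha^{-\mu}Z)^{\frac5{2+2\mu}}\Bigr).
\end{aligned}
$$
By \eqref{Weyl} we have $\varkappa^5\ge c(n/L^3)^{5/3}$. The exponent $5/(2+2\mu)$ is at most $2$ because $\mu\ge1/4$. By \eqref{ell}, the upper time average of $Z^2$ over the attractor equals $\ell^{-4}$. Hence H\"older's inequality in time gives
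$$
q(n)\le\nu L^3\Bigl(-c\,(n/L^3)^{5/3}+C(\alpha^\mu\ell^2)^{-\frac5{2+2\mu}}\Bigr).
$$
The right-hand side is concave and decreasing in $n$. It vanishes at
$$
n^*=CL^3(\alpha^\mu\ell^2)^{-\frac3{2+2\mu}},
$$
which is \eqref{upper}.
\end{proof}

The choice $\mu=\theta$, $\sigma=0$ gives \eqref{intro2}. For $s=1$ the choices $\mu=1$ and $\mu=1/4$ give the following.

\begin{corollary}\label{Cor:1}
For the Leray-$\alpha$ model and for the simplified Bardina model
$$
\dim_F\mathscr A\le C\min\left[
\left(\frac L\ell\right)^{3/2}\left(\frac{L^2}\alpha\right)^{3/4},\
\left(\frac L\ell\right)^{12/5}\left(\frac{L^2}\alpha\right)^{3/10}\right].
$$
In particular, $\dim_F\mathscr A\le C(\mathcal GL^2/\alpha)^{3/4}$.
\end{corollary}

\begin{remark}
Let us see where the gain over \cite{CHOT} comes from. For the system \eqref{Leray} we have $\rho=\sum w_j\otimes Fw_j$. If the two factors are separated by the Cauchy--Schwarz inequality, one gets
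$$
\|\rho\|\le n^{1/2}\Bigl\|\sum_j|Fw_j|^2\Bigr\|_{L_\infty}^{1/2}\le C\alpha^{-3/4}n^{1/2}.
$$
This has the same form as the inequality of Lieb used in \cite{IZ}, and in \eqref{trace} it leads to the exponent $12/7$. But $\sum|Fw_j|^2$ is dominated by the low modes, and these are nearly orthogonal to most of the $w_j$. Inequality \eqref{rhoalpha} takes this into account. In effect it replaces $n^{1/2}$ by $n^{1/3}$.
\end{remark}

\section{Periodic case: the lower bound}\label{sec3}

In this section $\sigma=0$, $\theta\ge1/4$ and $\Omega=\mathbb T^3$. We set
$$
N=\min\left[\left(\frac L\ell\right)^3,\
\left(\frac L\ell\right)^{\frac3{1+\theta}}\left(\frac{L^2}\alpha\right)^{\frac{3\theta}{2+2\theta}}\right].
$$
The minimum equals its second argument exactly when $\ell\le\sqrt\alpha$.

As for the Navier--Stokes system \cite{BV,Liu}, we count the unstable modes of a Kolmogorov flow. We use the continued fractions of Meshalkin and Sinai \cite{MS}. The instability has to be uniform with respect to the filter.

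For $\eta\in\mathbb R^3$ with $\eta_1\ne0$, $\beta\in[0,1]$, $R>0$ and $m\in\mathbb Z$ let
$$
k_m=\eta+m\mathbf e_3,\qquad\kappa_m=|k_m|^2,\qquad f_m=(1-\beta+\beta\kappa_m)^{-\theta}.
$$
Let $\Pi_m$ be the orthogonal projection of $\mathbb C^3$ onto $k_m^\perp$. For a sequence $w=(w_m)$ in $\mathbb C^3$ we denote by $z_m$ the third component of $w_m$, and we define
\begin{multline}\label{M}
(\mathcal Mw)_m=-\kappa_mw_m\\
-\frac R2\,\Pi_m\bigl[\eta_1(w_{m-1}-w_{m+1})+(f_{m-1}z_{m-1}+f_{m+1}z_{m+1})\mathbf e_1\bigr].
\end{multline}
This is an operator in $l_2(\mathbb Z;\mathbb C^3)$ with domain $\mathcal D=\{w:(m^2w_m)\in l_2\}$, and its resolvent is compact. If $\mathcal Mw=\lambda w$, then $(\lambda+\kappa_m)\,k_m\cdot w_m=0$. So the eigenvectors with $\operatorname{Re}\lambda>0$ satisfy $k_m\cdot w_m=0$ for all $m$.

\begin{proposition}\label{Prop:inst}
Let $\eta^0=(1/2,0,0)$. There is $r=r(\theta)\in(0,1/4)$ such that $\mathcal M$ has an eigenvalue with positive real part whenever
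$$
|\eta-\eta^0|<r,\qquad 0\le\beta\le1,\qquad 4\le R\le8.
$$
\end{proposition}

\begin{proof}
First let $\eta=\eta^0$, so that $\kappa_m=m^2+1/4$. We look for an eigenvector of the form $w_m=(-2mz_m,0,z_m)$. Both $\lambda w_m$ and $(\mathcal Mw)_m$ are orthogonal to $k_m$ and to $\mathbf e_2$, so it is enough to equate their third components. Since $k_m\cdot w_{m\mp1}=\pm z_{m\mp1}$, this gives
\begin{equation}\label{rec}
d_mz_m=Q_mz_{m+1}-P_mz_{m-1},
\end{equation}
where
$$
\begin{gathered}
d_m=\frac4R\,\kappa_m(\lambda+\kappa_m),\\
P_m=\kappa_m-m(1+f_{m-1}),\qquad Q_m=\kappa_m+m(1+f_{m+1}).
\end{gathered}
$$
We have $P_{-m}=Q_m$. Hence, if $z_{-m}=(-1)^mz_m$, the equations with $m\le-1$ follow from those with $m\ge1$, and the equation with $m=0$ reads
\begin{equation}\label{zero}
\Bigl(\lambda+\frac14\Bigr)z_0=\frac R2z_1.
\end{equation}
Next, $f_0\ge1$ and $0<f_m\le1$ for $m\ne0$. Therefore
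\begin{equation}\label{signs}
P_1=\frac14-f_0\le-\frac34,\qquad P_m>0\ \ (m\ge2),\qquad Q_m>0\ \ (m\ge1).
\end{equation}

Let $\lambda\ge0$. For $m\ge2$ the map $x\mapsto P_m/(d_m+Q_mx)$ sends $[0,\infty)$ into $[0,P_m/d_m]$. Its Lipschitz constant is $P_mQ_m/d_m^2=O(m^{-4})$, uniformly in $\lambda$. So the continued fractions
$$
x_m=\frac{P_m}{d_m+Q_mx_{m+1}},\qquad m\ge1,
$$
converge uniformly in $\lambda\ge0$ and are continuous in $\lambda$. Moreover, $x_1<0$ and
$$
0\le x_m\le P_m/d_m=O(m^{-2}),\qquad m\ge2.
$$
The sequence defined by $z_0=1$, $z_m=-x_mz_{m-1}$ solves \eqref{rec} for $m\ge1$ and decays faster than any power of $m$. Condition \eqref{zero} becomes
\begin{equation}\label{disp}
\lambda+\frac14=\frac R2\,|x_1(\lambda)|.
\end{equation}
The right-hand side tends to zero as $\lambda\to\infty$. At $\lambda=0$, for $4\le R\le8$, we have
$$
d_1\le\frac{25}{16},\qquad d_2\ge\frac{289}{32},\qquad Q_1\le\frac{13}4,\qquad P_2\le\frac94.
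$$
Thus $d_1+Q_1x_2\le\frac{25}{16}+\frac{234}{289}<3$. By \eqref{signs} we get $|x_1(0)|>1/4$, so the right-hand side of \eqref{disp} exceeds $1/2$ at $\lambda=0$. Consequently \eqref{disp} has a root $\lambda>0$.

Now let $|\eta-\eta^0|\le1/4$. Then $\kappa_m\ge1/16$, the numbers $f_m$ are uniformly bounded, and each coefficient in \eqref{M} is continuous in $(\eta,\beta,R)$. It follows that $\mathcal M$ depends continuously on $(\eta,\beta,R)$ in the norm of operators from $\mathcal D$ to $l_2$. Isolated eigenvalues of finite multiplicity persist under such perturbations \cite[Ch.~IV, \S3]{Kato}. So the set of parameters for which there is an eigenvalue with positive real part is relatively open. It contains the compact set $\{\eta^0\}\times[0,1]\times[4,8]$, and the claim follows.
\end{proof}

\begin{theorem}\label{Th:lower}
There are $c>0$ and $N_0$, depending only on $\theta$, with the following property. For all $\nu,\alpha,\ell,L>0$ such that $N\ge N_0$ there is a smooth force $g$ for which the Kolmogorov length \eqref{ell} equals $\ell$, equality holds in \eqref{G}, and
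$$
\dim_F\mathscr A\ge\dim_H\mathscr A\ge cN.
$$
\end{theorem}

\begin{proof}
By scaling we may take $L=2\pi$. Put $\psi(K)=K^2(1+\alpha K^2)^\theta$, and let $K\ge0$ be the largest integer with $2\sqrt2\,\psi(K)\le\ell^{-2}$. Then
$$
\ell^{-2}<2\sqrt2\,\psi(K+1)\le C\max\bigl[(K+1)^2,\ \alpha^\theta(K+1)^{2+2\theta}\bigr],
$$
so that $(K+1)^3\ge cN$. If $N_0$ is large, then $K$ is large, $K^3\ge cN$, and
$$
\psi(K+1)/\psi(K)\le(1+1/K)^{2+2\theta}\le2.
$$
Hence $R:=\sqrt2\,\ell^{-2}/\psi(K)$ lies in $[4,8]$. We set
$$
v_*=R\nu K(1+\alpha K^2)^\theta\sin(Kx_3)\,\mathbf e_1,\qquad g=\nu K^2v_*.
$$
Then $F^\theta v_*=R\nu K\sin(Kx_3)\,\mathbf e_1$ and $B(F^\theta v_*,v_*)=0$. So $v_*$ is an equilibrium. Furthermore,
$$
\frac{\|A^{-1/2}g\|}{\nu^2L^{3/2}}=\frac{\|\nabla v_*\|}{\nu L^{3/2}}=\frac{R\,\psi(K)}{\sqrt2}=\ell^{-2}.
$$
Thus $\mathcal G=(L/\ell)^2$, and by \eqref{G} the Kolmogorov length of the attractor is at least $\ell$. It is at most $\ell$ because $v_*\in\mathscr A$.

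The linearization at $v_*$ is
$$
\mathcal Lw=-\nu Aw-B(F^\theta v_*,w)-B(F^\theta w,v_*).
$$
For $\xi\in\mathbb Z^3$ with $\xi_1\ne0$ it leaves invariant the space of complex solenoidal fields
\begin{equation}\label{class}
w(x)=\sum_{m\in\mathbb Z}w_me^{i(\xi+mK\mathbf e_3)\cdot x}.
\end{equation}
Let $\eta=\xi/K$ and $\beta=\alpha K^2/(1+\alpha K^2)$. Then
$$
(1+\alpha K^2)^\theta\,(1+\alpha K^2\kappa_m)^{-\theta}=f_m.
$$
Writing $\sin Kx_3$ and $\cos Kx_3$ in terms of exponentials, we see that $\mathcal L$ acts on the coefficients $(w_m)$ as $\nu K^2\mathcal M$.

By Proposition~\ref{Prop:inst}, each lattice point $\xi$ with $|\xi-K\eta^0|<rK$ gives an eigenfunction of $\mathcal L$ of the form \eqref{class} whose eigenvalue has positive real part. Since $r<1/4$, different points $\xi$ give mutually orthogonal spaces \eqref{class}. For large $K$ the ball contains at least $cK^3$ lattice points. So the unstable subspace of $\mathcal L$ has dimension at least $cK^3$.

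The attractor of a smooth semigroup contains the local unstable manifold of every equilibrium, and this manifold has the same dimension as the unstable subspace \cite{BV}. Therefore $\dim_H\mathscr A\ge cK^3\ge cN$.
\end{proof}

Combining Theorems \ref{Th:upper} and \ref{Th:lower} we arrive at the main result.

\begin{corollary}\label{Cor:main}
Consider the Leray model on $\mathbb T^3$ with $1/4\le\theta<3/2$. Let $\ell\le\sqrt\alpha$ and $N\ge N_0$. Then
$$
\sup_g\dim_F\mathscr A\asymp\sup_g\dim_H\mathscr A\asymp
\left(\frac L\ell\right)^{\frac3{1+\theta}}\left(\frac{L^2}\alpha\right)^{\frac{3\theta}{2+2\theta}},
$$
with constants depending only on $\theta$. The supremum may be taken over the forces whose attractor has Kolmogorov length $\ell$, or over the forces with $\mathcal G\le(L/\ell)^2$. In particular, the optimal exponent of $L/\ell$ is $3/2$ for the Leray-$\alpha$ model and $12/5$ for the critical Leray model.
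\end{corollary}

\begin{remark}
At $\alpha=\ell^2$ the bound turns into the Landau--Lifshitz number $(L/\ell)^3$. A wider filter reduces this number by the factor $(\alpha/\ell^2)^{3\theta/(2+2\theta)}$.

As in \cite{Liu}, the extremal forces depend on the parameters. We do not claim that the bound is attained for a fixed force as $\nu\to0$, or in terms of the Grashof number built from $\|g\|$. We have also not proved optimality for $\sqrt\alpha\ll\ell$, for the Bardina model, or in a bounded domain. In the last case the multi-vortex method of \cite{KISZ} may be of use.
\end{remark}

\section{Appendix. Estimate of the density $\rho$}\label{sec4}

Let $\{e_m\}$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We first recall a standard consequence of Agmon's inequality.

\begin{proposition}\label{Prop:spec}
For all $E>0$ and $x\in\Omega$
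\begin{equation}\label{proj}
\sum_{\lambda_m\le E}|e_m(x)|^2\le c_0E^{3/2}.
\end{equation}
Every system $\{w_j\}_{j=1}^n\subset V$ that is orthonormal in $H$ satisfies
\begin{equation}\label{Weyl}
\sum_{j=1}^n\|\nabla w_j\|^2\ge c\,L^{-2}n^{5/3}.
\end{equation}
\end{proposition}

\begin{proof}
Agmon's inequality \cite{CF} states that $\|w\|_{L_\infty}^2\le C\|\nabla w\|\,\|Aw\|$ for $w\in D(A)$. Fix $x$ and a component $i$, and take
$$
w=\sum_{\lambda_m\le E}e_m^i(x)\,e_m.
$$
Then $w^i(x)=\|w\|^2$, so $\|w\|^4\le CE^{3/2}\|w\|^2$. Summing the resulting bounds for $\|w\|^2$ over $i$ we obtain \eqref{proj}. Integration of \eqref{proj} with $E=\lambda_m$ gives $m\le c_0L^3\lambda_m^{3/2}$. Now \eqref{Weyl} follows from the variational principle.
\end{proof}

The next proposition uses orthonormality only through Bessel's inequality
\begin{equation}\label{Bessel}
\sum_{j=1}^n(w_j,f)^2\le\|f\|^2,\qquad f\in H.
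\end{equation}
It therefore holds for suborthonormal systems in the sense of \cite{IZ}.

\begin{proposition}\label{Prop:rho}
Let $\gamma_1,\gamma_2\ge0$ and $\mu=\gamma_1+\gamma_2\in[1/4,3/2)$. Let $\Phi_i=\phi_i(A)$, where the $\phi_i$ are real and $|\phi_i(\lambda)|\le\lambda^{-\gamma_i}$. Suppose that $\{w_j\}_{j=1}^n\subset V$ satisfies \eqref{Bessel}, and put
$$
T=\sum_{j=1}^n\|\nabla w_j\|^2,\qquad\rho=\sum_{j=1}^n\Phi_2w_j\otimes\Phi_1w_j.
$$
Then
\begin{equation}\label{rho}
\|\rho\|\le CL^{3/2}\bigl(T/L^3\bigr)^{(3-2\mu)/5}.
\end{equation}
\end{proposition}

\begin{proof}
For $k\in\mathbb Z$ let $I_k=\{m:4^{k-1}<\lambda_m\le4^k\}$. Let $\mathsf P_k$ be the orthogonal projection onto the span of $\{e_m\}_{m\in I_k}$, and let
$$
h_k^2=\sum_j\|\mathsf P_kw_j\|^2=\sum_{m\in I_k}\sum_j(w_j,e_m)^2.
$$
By \eqref{Bessel} and \eqref{proj}, and by the definition of $T$,
\begin{equation}\label{hk}
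h_k^2\le\#I_k\le c_0L^38^k,\qquad\sum_k4^kh_k^2\le4T.
\end{equation}

\emph{The case $\mu>1/4$.} By duality it suffices to estimate
$$
J=\sum_j(M\Phi_1w_j,\Phi_2w_j)
$$
for a matrix-valued function $M$ with $\|M\|=1$. We sort the terms by the lower of the two frequencies: $J=\sum_k(J_k+J_k')$, where
$$
\begin{aligned}
J_k&=\sum_j(M\Phi_1\mathsf P_kw_j,\Phi_2\mathsf P_{\ge k}w_j),\\
J_k'&=\sum_j(M^{\mathsf T}\Phi_2\mathsf P_kw_j,\Phi_1\mathsf P_{>k}w_j).
\end{aligned}
$$
This is legitimate because the spectral expansions converge in $V\subset L_4$. Expanding $\mathsf P_kw_j$ in the eigenfunctions we get
$$
J_k=\sum_{m\in I_k}\phi_1(\lambda_m)\sum_j(w_j,e_m)(w_j,\chi_m),
\qquad\chi_m=\Phi_2\mathsf P_{\ge k}\Pi(Me_m).
$$
By \eqref{Bessel} and \eqref{proj},
$$
\begin{aligned}
\sum_{m\in I_k}\sum_j(w_j,\chi_m)^2&\le\sum_{m\in I_k}\|\chi_m\|^2\\
&\le C\,2^{-4\gamma_2k}\int_\Omega|M|^2\sum_{m\in I_k}|e_m|^2dx\le C\,2^{(3-4\gamma_2)k}.
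\end{aligned}
$$
Also $|\phi_1(\lambda_m)|\le C2^{-2\gamma_1k}$ for $m\in I_k$. The Cauchy--Schwarz inequality in $(m,j)$ now gives
$$
|J_k|\le C\,2^{(3/2-2\mu)k}h_k.
$$
The same bound holds for $J_k'$, with the roles of $\Phi_1$ and $\Phi_2$ exchanged. Let $\varkappa=(T/L^3)^{1/5}$. We use the first bound in \eqref{hk} for $2^k\le\varkappa$ and the second for $2^k>\varkappa$:
$$
|J|\le CL^{3/2}\sum_{2^k\le\varkappa}2^{(3-2\mu)k}
+CT^{1/2}\sum_{2^k>\varkappa}2^{(1/2-2\mu)k}
\le CL^{3/2}\varkappa^{3-2\mu}.
$$
Both geometric series converge because $1/4<\mu<3/2$.

\emph{The case $\mu=1/4$.} Here the second series diverges, and we choose the splitting frequency separately at each point. For $i=1,2$ let
$$
r_{i,k}(x)=4^{\gamma_ik}\Bigl(\sum_j|\Phi_i\mathsf P_kw_j(x)|^2\Bigr)^{1/2},
\qquad\tau(x)=\sum_{i,k}4^kr_{i,k}(x)^2.
$$
The $l$-th component of $\Phi_i\mathsf P_kw_j(x)$ is the scalar product of $w_j$ with
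$$
\sum_{m\in I_k}\phi_i(\lambda_m)\,e_m^l(x)\,e_m.
$$
So \eqref{Bessel} and \eqref{proj} give $r_{i,k}\le C2^{3k/2}$. Clearly $r_{i,k}\le2^{-k}\tau^{1/2}$ as well. Since $\|r_{i,k}\|\le Ch_k$, it follows from \eqref{hk} that $\int_\Omega\tau\,dx\le CT$. By Minkowski's inequality, and since $\gamma_i\le1/4$,
$$
\Bigl(\sum_j|\Phi_iw_j|^2\Bigr)^{1/2}
\le C\sum_k4^{-\gamma_ik}\min\bigl[2^{3k/2},\,2^{-k}\tau^{1/2}\bigr]
\le C\tau^{(3-4\gamma_i)/10}.
$$
Multiplying the inequalities for $i=1$ and $i=2$ we find that $|\rho|\le C\tau^{1/2}$. Hence $\|\rho\|^2\le CT$, which is \eqref{rho} for $\mu=1/4$.
\end{proof}

\begin{remark}
The pointwise choice of the frequency in the second case goes back to Hedberg \cite{Hed}. Arguments of this kind were used to prove Lieb--Thirring inequalities by Rumin \cite{Rumin} and Sabin \cite{Sabin}. They do not give \eqref{rho} when one of the $\gamma_i$ is at least $3/4$, as happens for \eqref{Leray}. This is why the first case is treated by a Hilbert--Schmidt estimate of the dyadic blocks.
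\end{remark}

\begin{thebibliography}{99}

\bibitem{Ali} H. Ali. On a critical Leray-$\alpha$ model of turbulence. \textit{Nonlinear Anal. Real World Appl.} \textbf{14} (2013), 1563--1584.

\bibitem{BV} A.V. Babin, M.I. Vishik. \textit{Attractors of Evolution Equations}. North-Holland, Amsterdam, 1992.

\bibitem{CLT} Y. Cao, E. Lunasin, E.S. Titi. Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models. \textit{Commun. Math. Sci.} \textbf{4} (2006), 823--848.

\bibitem{CI} V.V. Chepyzhov, A.A. Ilyin. On the fractal dimension of invariant sets; applications to Navier--Stokes equations. \textit{Discrete Contin. Dyn. Syst.} \textbf{10} (2004), 117--135.

\bibitem{CHOT} A. Cheskidov, D.D. Holm, E. Olson, E.S. Titi. On a Leray-$\alpha$ model of turbulence. \textit{Proc. R. Soc. A} \textbf{461} (2005), 629--649.

\bibitem{CF} P. Constantin, C. Foias. \textit{Navier--Stokes Equations}. University of Chicago Press, 1988.

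\bibitem{GH} J.D. Gibbon, D.D. Holm. Estimates for the LANS-$\alpha$, Leray-$\alpha$ and Bardina models in terms of a Navier--Stokes Reynolds number. \textit{Indiana Univ. Math. J.} \textbf{57} (2008), 2761--2773.

\bibitem{Hed} L.I. Hedberg. On certain convolution inequalities. \textit{Proc. Amer. Math. Soc.} \textbf{36} (1972), 505--510.

\bibitem{HLT} M. Holst, E. Lunasin, G. Tsogtgerel. Analysis of a general family of regularized Navier--Stokes and MHD models. \textit{J. Nonlinear Sci.} \textbf{20} (2010), 523--567.

\bibitem{IKZ} A.A. Ilyin, A.G. Kostianko, S.V. Zelik. Sharp upper and lower bounds of the attractor dimension for 3D damped Euler--Bardina equations. \textit{Physica D} \textbf{432} (2022), 133156.

\bibitem{IZ} A. Ilyin, S. Zelik. Attractors for the Navier--Stokes--Voight equations and their dimension. arXiv preprint, March 2025.

\bibitem{Kato} T. Kato. \textit{Perturbation Theory for Linear Operators}, 2nd ed. Springer, Berlin, 1976.

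\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone, S. Zelik. Multi-vortices and lower bounds on the attractor dimensions for 2D Navier--Stokes equations. arXiv:2507.04645.

\bibitem{Leray} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \textit{Acta Math.} \textbf{63} (1934), 193--248.

\bibitem{Lieb} E.H. Lieb. An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions. \textit{J. Funct. Anal.} \textbf{51} (1983), 159--165.

\bibitem{LT} E.H. Lieb, W. Thirring. Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities. In: \textit{Studies in Mathematical Physics}, Princeton University Press, 1976, 269--303.

\bibitem{Liu} V.X. Liu. A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier--Stokes equations. \textit{Comm. Math. Phys.} \textbf{158} (1993), 327--339.

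\bibitem{MS} L.D. Meshalkin, Ya.G. Sinai. Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid. \textit{J. Appl. Math. Mech.} \textbf{25} (1961), 1700--1705.

\bibitem{Rumin} M. Rumin. Balanced distribution-energy inequalities and related entropy bounds. \textit{Duke Math. J.} \textbf{160} (2011), 567--597.

\bibitem{Sabin} J. Sabin. Littlewood--Paley decomposition of operator densities and application to a new proof of the Lieb--Thirring inequality. \textit{Math. Phys. Anal. Geom.} \textbf{19} (2016), Art.~11.

\bibitem{T} R. Temam. \textit{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. Springer, New York, 1997.

\end{thebibliography}
\end{document}
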